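# Entanglement at junctions of critical random chains: exact laws for the quantum ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement at junctions of critical random free-fermion chains, in the exact ground state and at any strength of disorder. Between a random and a clean XX chain of length $L$, the entropy in bits is a Poisson variable of mean $\frac12\ln\ln L$, up to an error of bounded mean. For $M$ random chains coupled by an arbitrary Hermitian matrix, we obtain the effective central charge exactly. It is a rational multiple of $\ln 2$ and depends only on which principal minors of the matrix vanish. The formula explains the published numerical values for star junctions and corrects those for fully connected junctions.

## I. Introduction

The Strong Disorder Renormalization Group (SDRG) describes the ground state of a random XX chain as a product of singlets [1]. By counting the singlets that cross a cut, Refael and Moore [2] found an average entropy $\frac{c_{\rm eff}}{6}\log_2L$ per contact point, with $c_{\rm eff}=\ln2$. The review of Iglói and Monthus [3] collects the later developments. In two of the geometries mentioned there, the prefactors were only estimated numerically.

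The first is the contact between a random and a clean chain. Juhász, Kovács, Roósz and Iglói [4] observed a growth proportional to $\ln\ln L$, gave a heuristic explanation, and suggested that the prefactor might be universal. The second is a junction of several random chains, for which Juhász, Oberreuter and Zimborás [5] estimated $c_{\rm eff}$ by numerical SDRG. For clean junctions, by contrast, exact results are available [6]. On the rigorous side, a logarithmic lower bound is known for the related random dimer model [7].

Our goal is to solve both problems for free fermions, without assuming that the SDRG is exact. We use the familiar random walk associated with the couplings [8], together with an exact decomposition of the ground-state correlations into frequency scales.

The paper is organized as follows. Section II gives the results and compares them with the published numerics. The decomposition is derived in Section III. We analyze a single wire in Section IV and the junction in Section V. The two theorems are proved in Sections VI and VII.

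## II. Models and results

### A. Junctions of hopping chains

We consider $M$ wires of $L$ sites, with the one-particle Hamiltonian

$$h=\bigoplus_{i=1}^M h_i+\sum_{i,j}K_{ij}\,e_ie_j^T. \tag{1}$$

Here $h_i$ is tridiagonal, with zero diagonal and hoppings $t_1,\dots,t_{L-1}>0$. The vector $e_i$ is the first site of wire $i$, and $K$ is a fixed Hermitian matrix.

A wire is *clean* if its hoppings are all equal. It is *random* if:

- its hoppings are independent and not all deterministic, with one law on the odd bonds and one on the even bonds;
- the two laws have the same $\overline{\ln t}$, which is the criticality condition;
- $\overline{e^{\delta|\ln t|}}<\infty$ for some $\delta>0$.

The bar denotes the disorder average. Different wires are independent and may have different laws. The box, power-law and binary distributions are all allowed.

The ground state fills the negative levels of $h$ and any chosen subspace of zero modes. We write ${\cal S}_A$ for the entanglement entropy, in bits, of a set $A$ of wires. Both theorems hold for the von Neumann entropy and for every Rényi entropy of index in $[\frac12,\infty)$.

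The constants $C,\kappa>0$ may change from line to line. They depend on $K$, on the laws and on the Rényi index, but never on $L$.

### B. Contact between a random and a clean chain

**Theorem 1.** *Join a random wire and a clean wire by one nonzero bond. There is a Poisson variable $N_L$ of mean $\frac12\ln\ln L$, defined jointly with the disorder, such that $\overline{|{\cal S}-N_L|}\le C$. In particular,*

$$\overline{\cal S}=\tfrac12\ln\ln L+O(1), \tag{2}$$

*and $({\cal S}-\overline{\cal S})/\sqrt{\frac12\ln\ln L}$ converges in law to a standard Gaussian.*

By the Jordan–Wigner transformation, this is a statement about the XX spin chain. For a random and a clean critical Ising chain the entropy is halved [9], so the prefactor is $\frac14$.

In natural units the prefactor in Eq. (2) is $\frac12\ln2=0.3466$. The free-fermion estimates of Ref. [4] are $0.29(3)$ for a sharp interface and $0.35(2)$ for an interface with rapidly decaying disorder.

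### C. Junctions of random wires

Let ${\cal F}$ be the family of sets $I\subset\{1,\dots,M\}$ whose principal minor $\det K_I$ is nonzero, including the empty set. Let $u_1,\dots,u_M$ be independent and uniform on $[-1,1]$, and write $u(I)=\sum_{k\in I}u_k$. The index $i$ belongs to the set that maximizes $u(I)$ over ${\cal F}$ when $u_i$ exceeds the threshold

$$\theta_i=\max_{I\in{\cal F},\,i\notin I}u(I)-\max_{I\in{\cal F},\,i\in I}u(I\setminus i),$$

where an empty maximum is $-\infty$. For $j\ne i$, define

$$\gamma_{ij}=\tfrac12\,\mathbb E\big[(1-u_j^2)\,\mathbf 1\{|\theta_i|=|u_j|\}\big]. \tag{3}$$

**Theorem 2.** *For $M$ random wires, any Hermitian $K$ and any set $A$ of wires,*

$$\overline{{\cal S}_A}=\frac{\gamma_A}{2}\ln L+O(1),\qquad \gamma_A=\sum_{i\in A,\ j\notin A}\gamma_{ij}. \tag{4}$$

*Thus $c_{\rm eff}=3\gamma_A\ln2$. The number $\gamma_A$ is rational.*

For two wires joined by a bond, $\theta_1=-u_2$ and $\gamma_{12}=\frac13$, which is the Refael–Moore value.

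### D. Examples and comparison with numerical results

In these examples $A$ is a single wire, and we write $\gamma$ for $\gamma_A$.

**(i) Bipartite and star junctions.** Couple $p$ ends to the other $q=M-p$ ends by generic amplitudes. Then ${\cal F}$ consists of the sets with equally many elements on the two sides. After reversing the signs of the $u_k$ on the first side, the maximization selects the $p$ largest variables. The threshold is therefore $\pm(1-2y)$, where $y$ has the law ${\rm Beta}(p,q)$. This gives

$$\gamma=2\,\mathbb E[y(1-y)]=\frac{2pq}{M(M+1)}. \tag{5}$$

The star junction is the case $p=1$.

**(ii) Fully connected junction with generic real hoppings.** Here ${\cal F}$ contains all sets except the singletons. Put $v=|u_j|$ and $y=(1-v)/2$, and consider the $M-2$ variables other than $u_i,u_j$. The event in Eq. (3) occurs in two situations:

- all of them are below $-v$, with either sign of $u_j$;
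- $u_j=-v$, one of them is above $v$, and the rest are below $-v$.

Hence $\gamma_{ij}=2M\int_0^{1/2}y^{M-1}(1-y)\,dy$, and

$$\gamma=\frac{(M-1)(M+2)}{2^M(M+1)}. \tag{6}$$

**(iii) Fully connected junction with generic imaginary hoppings.** Now ${\cal F}$ contains the sets of even size, and $|\theta_i|=\min_{k\ne i}|u_k|$. Hence $\gamma_{ij}=\frac12\int_0^1(1-v^2)(1-v)^{M-2}dv$, and

$$\gamma=\frac{(M-1)(M+2)}{2M(M+1)}. \tag{7}$$

*Table I. Exact values of $c_{\rm eff}/(6\ln2)=\gamma/2$, and the SDRG estimates of Ref. [5].*

| $M$ | star, Eq. (5) | star, Ref. [5] | real, Eq. (6) | imaginary, Eq. (7) | fully connected, Ref. [5] |
|---|---|---|---|---|---|
| 3 | 0.1667 | 0.1667(3) | 0.1563 | 0.2083 | 0.2084(3) |
| 4 | 0.1500 | 0.1500(3) | 0.1125 | 0.2250 | 0.226(1) |
| 5 | 0.1333 | 0.1334(3) | 0.0729 | 0.2333 | 0.234(1) |
| 6 | 0.1190 | 0.1191(3) | 0.0446 | 0.2381 | 0.239(1) |
| 8 | 0.0972 | 0.0972(2) | 0.0152 | 0.2431 | 0.244(1) |

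The star values agree. The fully connected estimates were obtained for real hoppings, yet they follow Eq. (7). The reason is that the decimation rule of Ref. [5] generates only hoppings. A site adjacent to both members of a decimated pair also acquires an on-site energy, which vanishes for an imaginary junction but not for a real one. Ref. [5] also reports checks by exact diagonalization of finite samples. As $L\to\infty$, however, the real junction obeys Eq. (6), and its $c_{\rm eff}$ decreases exponentially with $M$ instead of increasing.

**(iv) An optimal bound.** The event in Eq. (3) holds for at most one $j$. A single wire therefore has $c_{\rm eff}<\frac32\ln2$ at every junction. Eq. (5) with $p=q\to\infty$ shows that this is optimal. The general SDRG bound of Ref. [5] was $3\ln2$.

**(v) Local fields.** Take $M=2$ and $K_{12}\neq0$. If exactly one diagonal entry of $K$ is nonzero, then $\gamma=\frac16$. If both are nonzero and $\det K\ne0$, then $\gamma=0$. Thus one longitudinal field next to the cut halves $c_{\rm eff}$ in the random XX chain, and generic fields on both adjacent sites restore the area law. A weakened bond, in contrast, leaves $c_{\rm eff}$ unchanged [10].

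## III. Decomposition into frequency scales

### A. Entropy and singular values

Let $P$ be the projector onto the occupied levels and $B$ the complement of $A$. Since $P_{AA}(1-P_{AA})=P_{AB}P_{BA}$, the free-fermion formula [11] reads

$${\cal S}_A=\sum_l f(\sigma_l).$$

Here $\sigma_l\in[0,1]$ are the singular values of $2P_{AB}$, and $f(\sigma)$ is the entropy of the two probabilities $(1\pm\sqrt{1-\sigma^2})/2$.

For our range of Rényi indices, $f$ is increasing and Lipschitz, with $f(0)=0$ and $f(1)=1$. We set $f=1$ on $[1,\infty)$ and write ${\cal S}(Y)=\sum_lf(\sigma_l(Y))$ for any matrix $Y$. Mirsky's inequality [12] states that $\sum_l|\sigma_l(Y+Z)-\sigma_l(Y)|\le\|Z\|_1$. Together with interlacing, it gives

$$|{\cal S}(Y+Z+F)-{\cal S}(Y)|\le C\|Z\|_1+{\rm rank}\,F. \tag{8}$$

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms.

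An eigenvector of $h$ is determined by its values at the $M$ far ends, so $\dim\ker h\le M$. Therefore $-2P_{AB}$ differs from $X=({\rm sgn}\,h)_{AB}$ by a matrix of rank at most $M$.

### B. Quantities attached to one wire

At the frequency $\omega=e^{-s}$, define

$$m_i=e^{a_i(s)}=\big\langle e_i,\omega(h_i^2+\omega^2)^{-1}e_i\big\rangle,$$

$$\varphi_i(s)=\sqrt{\omega/m_i}\,(h_i-{\rm i}\omega)^{-1}e_i=\alpha_i^-(s)+{\rm i}\,\alpha_i^+(s).$$

The vector $\varphi_i$ has unit norm. The real vectors $\alpha_i^+$ and $\alpha_i^-$ are supported on the odd and on the even sites, respectively. We drop the wire index when no confusion can arise.

Differentiation gives

$$\|\alpha^\pm\|^2=\tfrac12(1\pm a'). \tag{9}$$

The logarithmic derivatives of $\|\alpha^\pm\|^2$ with respect to $s$ are bounded by an absolute constant, because this is true of $(E^2+\omega^2)^{-1}$ for each eigenvalue $E$.

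For $y=s'-s>0$, partial fractions give

$$\langle\alpha^\pm(s),\alpha^\pm(s')\rangle=\frac{\sinh(y-d)}{\sinh y},\qquad d=\int_s^{s'}\|\alpha^\mp\|^2=\frac{y\mp[a(s')-a(s)]}2 . \tag{10}$$

This overlap lies between $1-d\coth y$ and $e^{-d}$.

### C. Integral representation

Put $D={\rm diag}(m_i)$ and

$$T=(1+{\rm i}D^{1/2}KD^{1/2})^{-1}.$$

The matrix $2T-1$ is unitary, so $\|T\|\le1$. Sublattice symmetry of the wire gives $\langle e_i,(h_i-{\rm i}\omega)^{-1}e_i\rangle={\rm i}m_i$. By the resolvent identity, the block of $(h-{\rm i}\omega)^{-1}$ between two wires $i\ne j$ is then $-{\rm i}\omega^{-1}T_{ij}\varphi_i\varphi_j^T$.

Inserting this into ${\rm sgn}\,h=\frac1\pi\int_0^\infty[(h-{\rm i}\omega)^{-1}+{\rm h.c.}]\,d\omega$, we obtain

$$X=\int_{-\infty}^\infty\Xi(s)\,ds,\qquad \Xi=\frac{-\rm i}\pi\sum_{i\in A,\,j\notin A}\Big[T_{ij}\,\varphi_i\varphi_j^T-T_{ji}^*\,\varphi_i^*\varphi_j^{*T}\Big], \tag{11}$$

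where the star denotes complex conjugation. We always have $\|\Xi(s)\|_1\le C$. Since $m_i\le e^s$, we also have $\|\Xi(s)\|_1\le Ce^s$, so the range $s<0$ contributes a bounded trace norm.

### D. The lowest frequencies

Let $n_j(s_0)$ be the number of eigenvalues of $h_j$ with $|E|\le e^{-s_0}$.

**Lemma 1.** *For every $s_0$, the matrix $\int_{s_0}^\infty\Xi\,ds$ is the sum of a matrix of trace norm at most $C$ and a matrix of rank at most $\sum_{j\notin A}[n_j(s_0)+1]$.*

*Proof.* Let $\Pi_j$ project onto the span of these $n_j(s_0)$ eigenvectors and the vector $h_j^{-1}\mathbf 1(|h_j|>e^{-s_0})e_j$. The identity

$$\frac1{E-{\rm i}\omega}-\frac1E=\frac{{\rm i}\omega}{E}\,\frac1{E-{\rm i}\omega}$$

shows that $\|(1-\Pi_j)\varphi_j(s)\|\le e^{s_0-s}$. The same holds for $\varphi_j^*$. With $\Pi=\bigoplus_{j\notin A}\Pi_j$, the splitting $\Xi=\Xi(1-\Pi)+\Xi\,\Pi$ gives the two terms. ∎

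## IV. A single random wire

### A. The associated Brownian motion

Set $U_1=0$ and $U_{n+1}-U_n=(-1)^{n+1}\ln t_n$, using an infinite sequence of hoppings. The Komlós–Major–Tusnády theorem [13] couples a centered i.i.d. walk having an exponential moment to a Brownian motion. In this coupling, the maximal difference up to time $N$ exceeds $C\ln N+x$ with probability at most $Ce^{-\kappa x}$. We apply it to the two-step increments of $U$ and call the resulting Brownian motion $b(t)$.

Let $\tau(s)$ be the first time at which the range $\max b-\min b$ equals $s$. Define

$$z(s)=-\Big(\max_{t\le\tau(s)}b+\min_{t\le\tau(s)}b\Big).$$

This is a zigzag function. Its slope is $-1$ while the maximum grows and $+1$ while the minimum falls. Three properties follow from the gambler's ruin formula and the strong Markov property.

**(Z1)** The turning points of $z$ form a Poisson process of intensity $ds/s$. Indeed, given the past, the probability of no turn between $s$ and $s'$ is $s/s'$.

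**(Z2)** The variable $u=z(s)/s$ is uniform on $[-1,1]$. Given $u$, the slope is $\pm1$ with probability $(1\pm u)/2$. Indeed, the probability that the maximum lies in $dy$ and that the path ends at its minimum is $\frac{s-y}{s}\frac{dy}{s}$. The other case follows by reflection.

**(Z3)** The zeros of $z$ form a Poisson process of intensity $ds/(2s)$. Indeed, the sign of $-z(s)$ is the side through which $b$ first leaves $(-s/2,s/2)$. This sign is a symmetric Markov chain whose values at $s<s'$ differ with probability $\frac12(1-s/s')$.

### B. Comparison of $a$ with $z$

We divide the $s$ axis into windows:

$$\ell_k=k^{3/2},\qquad w_k=k^{1/2},\qquad W_k=[\ell_k,\ell_{k+1}),\qquad \hat W_k=[\ell_k-10w_k,\ \ell_k+10w_k].$$

The length of $W_k$ lies between $w_k$ and $2w_k$. We take $k\ge k_0$, with $k_0$ a large constant, and write $w=w_k$ and $s_\pm=\ell_k\pm12w$.

Let $E_k$ be the event that $\tau(2\ell_k)\le\ell_k^3$ and that $|U_n-b(t)|\le\sqrt w$ whenever $n\le\ell_k^3+1$ and $|t-n|\le1$. By the coupling and the exponential moment condition, its failure probability decays faster than any power of $k$.

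We call the wire *straight* in window $k$ if, starting from $b(\tau(s_-))$, the Brownian motion moves outward by $s_+-s_-$ before it moves inward by $s_-/2$. In that case $z$ has a constant slope $\nu=\pm1$ on $[s_-,s_+]$. Given the past up to $\tau(s_-)$, straightness fails with probability at most $Cw/\ell_k=C/k$.

**Lemma 2.** *Assume $E_k$ and $\tau(s_+)\le L$. Then $|a-z|\le C\sqrt w$ on $\hat W_k$. If the wire is also straight, with slope $\nu$, then for $s,s'\in\hat W_k$,*

$$a'(s)=\nu+O(e^{-w}),\qquad \|\alpha^{-\nu}(s)\|+\|\alpha^\nu(s)-\alpha^\nu(s')\|\le Ce^{-w/3}.$$

*Proof.* Put $g_n=e^{2U_n}$ for odd $n$ and $g_n=e^{-2U_n}$ for even $n$. The continued fraction for the end-site resolvent becomes

$$m=\cfrac1{\omega g_1+\cfrac1{\omega g_2+\cdots}}.$$

This is the input resistance of a ladder with shunt conductances $\omega g_{\rm odd}$ and series resistances $\omega g_{\rm even}$. Let $G_n$ and $R_n$ be the sums of the odd and of the even $g_l$ with $l\le n$. For $2\le n\le L$,

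$$m\le\omega R_n+\frac1{\omega G_n},\qquad \frac1m\le\omega G_n+\frac1{\omega R_n}. \tag{12}$$

The first bound is Thomson's principle, with a unit current shared among the first shunts in proportion to their conductances. The second is Dirichlet's principle, with a unit voltage shared among the first series resistors in proportion to their resistances. Bounds of this type are classical for Krein strings.

On $E_k$, for the relevant $n$,

$$\ln G_n=2\max_{t\le n}b+O(\sqrt w),\qquad \ln R_n=-2\min_{t\le n}b+O(\sqrt w).$$

Taking $n=\lceil\tau(s)\rceil$ in Eq. (12) proves the first claim.

Now suppose that the wire is straight with $\nu=-1$. Take $n=\lceil\tau(s_-)\rceil$ and $n'=\lceil\tau(s_+)\rceil$. Between $\tau(s_-)$ and $\tau(s_+)$, the path stays at least $s_-/2$ above its minimum, so $R_{n'}/R_n=1+O(e^{-w})$. For $s\in[s_-+w,s_+-w]$,

$$\omega^2G_nR_n\le Ce^{-w},\qquad \omega^2G_{n'}R_{n'}\ge e^w/C.$$

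Use the first bound of Eq. (12) at $n'$ and the second at $n$. They give $a(s)=-s+\ln R_n+O(e^{-w})$.

By Eq. (9), the integral of $\|\alpha^+\|^2$ over this interval is $O(e^{-w})$. Its logarithmic derivative is bounded, so the same estimate holds pointwise. The lower bound on the overlap (10) then shows that $\alpha^-$ is constant up to $Ce^{-w/3}$. For $\nu=+1$, exchange the roles of $G$ and $R$. ∎

### C. Number of low levels

For $M$ random wires we will use Lemma 1 with

$$s_0=\tfrac12\min_i\,\big(\text{range of }b_i\text{ on }[0,L]\big). \tag{13}$$

Standard Brownian estimates give ${\rm Prob}(s_0<y)\le Ce^{-\kappa L/y^2}$ and ${\rm Prob}(s_0>y)\le Ce^{-\kappa y^2/L}$.

**Lemma 3.** *With this choice, $\overline{n_j(s_0)}\le C$.*

*Proof.* Let $L$ be large and fix $y\ge\ln^2L$. Divide the wire, from left to right, into maximal intervals on which the oscillation of $U$ is at most $y/2$. By Kolmogorov's inequality, each new interval has length at least $\kappa y^2$, or reaches the end of the wire, with conditional probability at least $\frac12$. The number $r$ of intervals therefore satisfies $\overline{r^2}\le C(1+L/y^2)^2$.

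Cut the bonds between the intervals, and detach one end site from each interval of odd length. This is a perturbation of rank $O(r)$. On each remaining even piece, the nonzero entries of the inverse hopping matrix have modulus $e^{\pm(U_l-U_{l'})}$. That inverse has norm at most $Le^{y/2}<e^y$. Interlacing gives $n_j(y)\le Cr$.

Now decompose according to the dyadic value of $s_0/\sqrt L$ and apply Cauchy–Schwarz:

$$\overline{n_j(s_0)}\le C+C\sum_{p\ge0}4^pe^{-\kappa4^p}+L\,{\rm Prob}(s_0<2\ln^2L)\le C.\qquad∎$$

## V. The junction

We regard $T$ as a function of $a=(a_1,\dots,a_M)\in\mathbb R^M$. The hyperplanes $a_i=0$ and $a_i=\pm a_j$ are called *walls*. They divide $\mathbb R^M$ into *chambers*.

**Lemma 4.** *The maximizer of $a(I)$ over ${\cal F}$ is constant on each chamber.*

*Suppose that $a$ is at a large distance $\delta$ from all walls except possibly one. Then all off-diagonal entries of $T$ are $O(e^{-\kappa\delta})$, with one exception. If the remaining wall is $a_i\pm a_j=0$, and the maximizer differs in the two chambers that it separates there, then*

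$$T_{ij}=\frac{\zeta}{2\cosh(x/2)}+O(e^{-\kappa\delta}),\qquad T_{ji}^*=\mp T_{ij}+O(e^{-\kappa\delta}). \tag{14}$$

*Here $x=a_i\pm a_j+x_0$. The real number $x_0$ and the phase $\zeta$, with $|\zeta|=1$, depend only on the two chambers.*

*Proof.* The denominator of $T$ is

$$\Delta(m)=\det(1+{\rm i}DK)=\sum_{I\in{\cal F}}\Delta_I,\qquad \Delta_I={\rm i}^{|I|}\det K_I\prod_{k\in I}m_k .$$

Let ${\cal P}$ be the convex hull of the indicator vectors of the sets in ${\cal F}$.

*Edges of ${\cal P}$.* This step is a known argument about polynomials with the half-plane property [14]. The function $\Delta$ does not vanish when all ${\rm Re}\,m_k>0$, because $D^{-1}+{\rm i}K$ then has a positive definite Hermitian part.

Given an edge $[I,I']$, rescale the $m_k$ by positive factors so that its two terms dominate. By Hurwitz's theorem, $\Delta_I+\Delta_{I'}$ has no zero in the same domain. The ratio $\Delta_{I'}/\Delta_I$ is a constant times a product of $n=|I\triangle I'|$ factors $m_k^{\pm1}$. This product has arbitrary modulus, and its phase fills $(-n\pi/2,n\pi/2)$.

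Since the ratio never equals $-1$, we must have $n\le2$, and for $n=2$ the constant is positive. For $n=1$ it is imaginary, because the principal minors are real. Every edge is thus normal to a wall, which proves the first assertion.

*Dominant terms.* Let $I,I'$ be the maximizers on the two sides of the remaining wall; they may coincide. Throughout the ball of radius $\delta$ around $a$, the maximum over ${\cal P}$ is attained at $I$ or $I'$.

Take a point $y\in{\cal P}$ outside the segment $[I,I']$. Displace $a$ by $\delta$ along the component of $y-I$ orthogonal to that segment. The displaced functional is still maximal at $I$ or $I'$, so

$$a\cdot y\le\max\big(a(I),a(I')\big)-\kappa_y\delta \tag{15}$$

with $\kappa_y>0$. The two dominant terms cannot cancel, since their ratio is positive or imaginary. Hence $\Delta$ equals their sum, or the single dominant term, up to a relative error $O(e^{-\kappa\delta})$.

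*Numerators.* For $i\ne j$, the cofactor $\Delta\,T_{ij}$ is $\sqrt{m_im_j}$ times a multi-affine polynomial in the other $m_k$. Since $|T_{ij}|\le1$ for all positive $m$, its exponent vectors lie in ${\cal P}$. To see this, set $m_k=e^{\lambda a_k}$ with generic $a$ and let $\lambda\to\infty$.

These exponent vectors have half-integer coordinates exactly at $i$ and $j$. Such a vector lies on $[I,I']$ only if $I\triangle I'=\{i,j\}$, and it is then the midpoint. By Eq. (15), all off-diagonal entries are small except $T_{ij}$ and $T_{ji}$. These two equal $\zeta_{ij}/[2\cosh(x/2)]$ and $\zeta_{ji}/[2\cosh(x/2)]$ up to the stated error, with constant $\zeta_{ij},\zeta_{ji}$ and $x=\pm\ln(\Delta_{I'}/\Delta_I)$.

*The constants.* Let $\delta\to\infty$ at fixed $x$. The $\{i,j\}$ block of $2T-1$ becomes unitary. Since $T_{ii}=\Delta|_{m_i=0}/\Delta$, its diagonal entries tend to $\pm\tanh(x/2)$. They have equal signs for the wall $a_i+a_j=0$ and opposite signs for $a_i-a_j=0$. Normalization of the rows gives $|\zeta_{ij}|=1$, and their orthogonality gives $\zeta_{ji}^*=\mp\zeta_{ij}$. ∎

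In the exceptional case, with $i\in A$ and $j\notin A$, Eqs. (11) and (14) give

$$\Xi=\frac{\zeta'}{\pi\cosh(x/2)}\times\begin{cases}\alpha_i^+\alpha_j^{+T}-\alpha_i^-\alpha_j^{-T}&\text{for the wall }a_i+a_j=0,\\[2pt] \alpha_i^+\alpha_j^{-T}+\alpha_i^-\alpha_j^{+T}&\text{for the wall }a_i-a_j=0,\end{cases} \tag{16}$$

up to $O(e^{-\kappa\delta})$ in trace norm, where $\zeta'$ is a constant phase. In all other cases covered by the lemma, $\|\Xi\|_1=O(e^{-\kappa\delta})$.

## VI. Proof of Theorem 2

We follow the maximizer of $\sum_{k\in I}z_k(s)$ over ${\cal F}$ as $s$ increases. A *crossing* is a value of $s$ at which it changes in exactly two indices $i\in A$ and $j\notin A$. We will show that each crossing contributes one bit, up to a total error of bounded mean.

We write $O_{\rm av}(1)$ for a random variable whose mean absolute value is bounded uniformly in $L$.

### A. Rate of crossings

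Fix $s$ and put $u_k=z_k(s)/s$. Condition on all the $u_k$ with $k\ne i$. By (Z2), the density of $z_i$ at $\pm z_j$ is $1/(2s)$. At that point $z_i\mp z_j$ moves with speed $2$ with probability $(1-u_j^2)/2$, and is stationary otherwise. Passing through this wall changes the maximizer exactly when $\theta_i=\pm u_j$.

In an interval of length $\epsilon$, passages that involve a turning point or a second wall contribute $O(\epsilon^2)$. The crossings of the pair $i,j$ therefore have mean density $\gamma_{ij}/s$. The mean number of crossings in $[1,\sqrt L]$ is $\frac12\gamma_A\ln L$.

Between turning points, the path $z(s)$ meets each wall at most once. By (Z1), the number of crossings in $[y,2y]$ has a second moment bounded uniformly in $y$. Cauchy–Schwarz and the tail bounds on $s_0$ then show that the number $N$ of crossings in $[1,s_0]$ satisfies

$$\overline N=\tfrac12\gamma_A\ln L+O(1). \tag{17}$$

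By Lemma 4, the event in Eq. (3) depends only on the signs of the $u_k$ and the order of their moduli. So $\gamma_{ij}$ is a sum of integrals of a rational polynomial over rational simplices, and is rational.

### B. Good and bad windows

A wall is *close* in window $k$ if its linear form, $z_i$ or $z_i\pm z_j$, has modulus at most $w$ somewhere in $\hat W_k$. We call the window *good* if $k\ge k_0$, if $E_k$ holds for every wire, and if one of the following holds:

- no wall is close;
- exactly one wall is close and all wires are straight.

Otherwise the window is *bad*.

The form of a close wall has modulus at most $45w$ at $s_-$. By (Z2), one wall satisfies this with probability at most $C/k$, and two distinct walls with probability at most $C/k^2$. A failure of straightness costs a conditional factor $C/k$. Hence

$${\rm Prob}(k\text{ is bad})\le Ck^{-2},\qquad \sum_{k\ \rm bad}w_k=O_{\rm av}(1). \tag{18}$$

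We call a crossing *regular* if it lies in a good window. A window with $r$ turning points has at most $C(1+r)$ crossings, and $\overline{r(r-1)}\le Ck^{-2}$ by (Z1). Together with Eq. (18), this shows that the total number of irregular crossings has finite mean. The number $N'$ of regular crossings up to $s_0$ thus equals $N+O_{\rm av}(1)$.

### C. Contribution of one crossing

By Eq. (13), the condition $\tau(s_+)\le L$ of Lemma 2 holds in all windows with $k\ge k_0$ up to and including the first one beyond $s_0$. In a good window, $a(s)$ therefore stays at distance at least $\kappa w$ from every wall that is not close, and Lemma 4 applies throughout $\hat W_k$.

Suppose that Eq. (16) applies, and let $\nu_i,\nu_j$ be the slopes of the two wires.

If $z$ moves parallel to the wall, each product in Eq. (16) contains a small vector. Then $\|\Xi\|_1\le Ce^{-\kappa w}$.

Otherwise exactly one product survives, namely $\alpha_i^{\nu_i}\alpha_j^{\nu_jT}$, and it is constant up to $Ce^{-\kappa w}$. Moreover, $x(s)=\pm2(s-c^*)+O(e^{-\kappa w})$, where $c^*$ lies within $C\sqrt w$ of the point at which the straight line followed by $z$ meets the wall.

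For a regular crossing $c\in W_k$, put $V_c=[c-w_k,c+w_k]$. Since $\int ds/\cosh s=\pi$,

$$\int_{V_c}\Xi\,ds=Y_c+O(e^{-\kappa w_k}),\qquad Y_c=\zeta_c\,\xi_c\eta_c^T. \tag{19}$$

Here $|\zeta_c|=1$, and $\xi_c,\eta_c$ are the normalized vectors $\alpha_i^{\nu_i}(c),\alpha_j^{\nu_j}(c)$.

The set $\hat W_k$ contains no second crossing. Two regular crossings are therefore separated by at least eight times the larger of their widths $w$, and the intervals $V_c$ are disjoint.

Now let $s\in W_k$ lie outside all the $V_c$, and suppose that the windows $k-1,k,k+1$ are good. No crossing lies within $w_k/2$ of $s$, since it would be regular and its interval would contain $s$. The preceding description then gives $\|\Xi(s)\|_1\le Ce^{-\kappa w_k}$.

The bad windows and their neighbours contribute $O_{\rm av}(1)$ in trace norm, by Eq. (18). An interval $V_c$ cut by $s_0$ contributes at most $C$. Lemmas 1 and 3 handle the range $s>s_0$. Altogether,

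$$-2P_{AB}=Y+Z+F,\qquad Y=\sum_{c\le s_0\ \rm regular}Y_c,\qquad \|Z\|_1+{\rm rank}\,F=O_{\rm av}(1). \tag{20}$$

### D. Adding the contributions

Group the regular crossings into finitely many families according to $(i,j,\nu_i,\nu_j)$. Terms $Y_c$ from different families are Hilbert–Schmidt orthogonal, because they involve different wires or sublattices.

Let $c<c'$ belong to the same family, and let $w'$ be the width at $c'$. At both points $\nu_ia_i+\nu_ja_j=O(\sqrt{w'})$. Eq. (9) then gives

$$\int_c^{c'}\|\alpha_i^{-\nu_i}\|^2=\int_c^{c'}\|\alpha_j^{\nu_j}\|^2+O(\sqrt{w'})\ge\frac{w'}2.$$

The last inequality holds because the second integrand is close to $1$ on $[c'-w',c']$. By Eq. (10), $|\langle\xi_c,\xi_{c'}\rangle|\le Ce^{-w'/2}$. The same bound holds for the vectors $\eta$.

Each window contains at most one regular crossing. The off-diagonal entries of each Gram matrix therefore sum to at most $C\sum_kke^{-w_k/2}<\infty$. It follows that

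$$\|Y\|\le C,\qquad \|Y\|_2^2=N'+O(1),\qquad \|Y\|_1\le N'. \tag{21}$$

Let $y_l$ be the singular values of $Y$. Since $\|2P_{AB}\|\le1$, at most ${\rm rank}\,F$ singular values of $Y+Z$ exceed $1$. Mirsky's inequality and $\|Y\|\le C$ give

$$\sum_l(y_l-1)_+\le\|Z\|_1+C\,{\rm rank}\,F.$$

Combining this with Eq. (21),

$$\sum_ly_l|1-y_l|=\|Y\|_1-\|Y\|_2^2+2\sum_ly_l(y_l-1)_+=O_{\rm av}(1).$$

On bounded intervals we have $|f(y)-y^2|\le Cy|1-y|$. Hence ${\cal S}(Y)=N'+O_{\rm av}(1)$. Eqs. (8) and (20) now yield

$${\cal S}_A=N+O_{\rm av}(1).$$

Together with Eq. (17), this proves Theorem 2. ∎

## VII. Proof of Theorem 1

Let wire 1 be random and wire 2 clean, with hopping $t$, and take $A=\{1\}$. Direct inversion of the $2\times2$ matrix shows that the first line of Eq. (16) is exact, with $x=a_1+a_2+2\ln|K_{12}|$.

### A. The clean wire

With $\omega=2t\sinh\lambda$, the continued fraction gives

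$$m_2=\frac{e^{-\lambda}}t\,\frac{1-(-1)^Le^{-2L\lambda}}{1+(-1)^Le^{-2(L+1)\lambda}}.$$

Thus $a_2=O(1)$ on $[0,\ln L]$, and $a_2'=O(e^{-w})$ on $[w,\ln L-w]$. On the latter interval, Eq. (10) becomes

$$\langle\alpha_2^\pm(s),\alpha_2^\pm(s')\rangle=\frac1{2\cosh\frac{s-s'}2}+O(e^{-w}). \tag{22}$$

The clean wire has $O(1)$ levels with $|E|\le1/L$. We therefore apply Lemma 1 with $s_0=\ln L$. For large $L$, the condition $\tau(s_+)\le L$ of Lemma 2 follows from $E_k$ in all relevant windows.

### B. Contribution of the zeros of $z$

There is now a single wall, $z_1=0$, and a crossing is a zero of $z_1$. We define good windows as before, requiring $E_k$ and straightness only of wire 1.

In addition, we declare a window bad if the wall is close and $\hat W_k$ extends beyond $\ln L-w_k$. This concerns a bounded number of relevant windows, each with probability at most $C/k$. Their mean total width and their mean number of crossings are bounded.

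At a regular crossing with slope $\nu$, Lemma 2 gives $x=\nu(s-c^*)+O(e^{-\kappa w})$. The vector $\alpha_1^\nu$ is constant and $\alpha_1^{-\nu}$ is negligible, up to the same error. Eq. (19) therefore holds with

$$\eta_c=\frac1\pi\int_{V_c}\frac{\alpha_2^\nu(s)\,ds}{\cosh\frac{s-c^*}2}.$$

The Fourier transform of $1/\cosh(s/2)$ is $2\pi/\cosh(\pi q)$. By Eq. (22), up to $O(e^{-\kappa w})$,

$$\|\eta_c\|^2=\frac1{2\pi^2}\iint\frac{ds\,ds'}{\cosh\frac s2\,\cosh\frac{s'}2\,\cosh\frac{s-s'}2}=2\int\frac{dq}{\cosh^3(\pi q)}=1.$$

We may thus normalize $\eta_c$ without affecting Eq. (19).

Between two regular crossings $c<c'$ with the same slope, $a_1$ changes by $O(\sqrt{w'})$ and $a_2$ by $O(1)$. Since $c'-c\ge8w'$, Eq. (10) bounds the overlaps of the $\xi$'s and of the $\eta$'s by $Ce^{-w'}$.

Eqs. (20) and (21) follow exactly as before. The argument of Section VI D gives ${\cal S}=N_L+O_{\rm av}(1)$, where $N_L$ is the number of zeros of $z_1$ in $[1,\ln L]$. By (Z3), $N_L$ is a Poisson variable of mean $\frac12\ln\ln L$. The Gaussian limit follows from that of the Poisson law. ∎

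## VIII. Conclusion

In summary, the entanglement at a junction of critical random hopping chains counts the exchanges in a finite maximization problem driven by Brownian extrema. For a random chain attached to a clean one, this proves the double-logarithmic law and gives its universal prefactor and fluctuations. For any number of random chains, it gives the effective central charge of every Hermitian junction. It also shows that on-site terms, whether present initially or generated by the junction, can change the leading behaviour.

The proofs rely on the free-fermion structure. They cover XX and Ising spin chains when two wires are joined. They do not cover spin junctions with three or more arms, whose effective central charges are not determined here.
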